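\documentclass[twocolumn,amsmath,amssymb,10pt,prl,aps]{revtex4-1}
\usepackage{braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\var}[1]{{(\Delta #1)^2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Time Reversal of Spin Mixing at Arbitrary Pump Depletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the collisional dynamics of a single-mode Bose-Einstein condensate can be time reversed by $\exp[O((\ln\ln N)^2)]$ global pulses per mean-field time, with an error below any fixed power of $1/N$. One sequence serves all states and all atom numbers up to $N$, and the interaction keeps its sign throughout. Undoing spin-1 mixing takes $5+o(1)$ times the forward duration. This factor is optimal at zero quadratic Zeeman shift among sequences that tolerate a spread in atom number. The reversal lifts the undepleted-pump restriction of the atomic SU(1,1) interferometer, which sequences of pump phase imprints cannot reverse in a bounded mean-field time. With a quarter of the atoms in the side modes, a mean atom number gives a phase uncertainty below $10/N$ for large $N$ and any detection noise $o(N)$.
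\end{abstract}

\maketitle

An entangled probe is useful only if its phase information can be extracted with a realistic detector. Running the entangling dynamics backwards solves this problem, since it converts a small perturbation of the probe into a change of populations \cite{Yurke,Davis,Macri}. In optical cavities the sign of the interaction can be switched for this purpose \cite{Colombo}. In a condensate the sign is set by the scattering lengths, and the reversal has to be obtained from operations on single atoms.

Linnemann \emph{et al.}~\cite{Linnemann} achieved this by imprinting a phase on the pump mode of a spinor condensate. Their SU(1,1) interferometer ideally reaches $\var{\varphi}=1/[n(n+2)]$ from mean populations, where $n$ is the number of side mode atoms. The experiment used $n\approx2.8$ out of about $400$ atoms. Later echoes reached much higher gain, but their reversal is still tied to a weakly depleted pump \cite{Szigeti,Niezgoda,Mao}. Depleted interferometers have been analyzed \cite{Gabbrielli} and realized through approximate recurrences of the forward evolution \cite{LiuCyclic}.

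A more general tool is a rapid cycle of pulses whose average Hamiltonian has the opposite sign \cite{Rhim,Leung,Janzing,Choi}, as proposed for collective spins in Ref.~\cite{Hu}. Its errors are extensive. Even for a symmetrized cycle, the error bound calls for of order $\sqrt N$ pulses per mean-field time. Splitting formulas of higher order need fewer steps \cite{Zhang,Kim,Murota}, but beyond second order they contain negative times \cite{Sheng,Suzuki}. They thus require reversed evolution as an ingredient and lengthen the protocol, as noted in recent work on time-optimal pulse design \cite{Friese}. Here we show that in a condensate any order can be reached with forward evolution alone, with fewer pulses than any power of $N$, and with asymptotically no extra time.

We consider spin-1 atoms in one spatial mode, with pump $\ket{0}$ and side modes $\ket{\uparrow},\ket{\downarrow}$. With $\hbar=1$, $N_\pm=N_\uparrow\pm N_\downarrow$ and $B^\dagger=\hat a_\uparrow^\dagger\hat a_\downarrow^\dagger\hat a_0^2$, the Hamiltonian is \cite{Law}
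\begin{equation}
\HH=g\big[B+B^\dagger+(N_0-\tfrac12)N_++\tfrac12N_-^2\big]+qN_+ .
\label{H}
\end{equation}
We take $g>0$, the other sign being equivalent by complex conjugation, and write $\kappa=gN$. The interferometer starts with all $N$ atoms in the pump and operates at the resonance $q=-g(N-\frac12)$, where $\HH=g(B+B^\dagger-N_+^2)$.

A spinor phase of $\pi$ inverts $B$ but leaves the collisional shift $-gN_+^2$ unchanged. Energy conservation then implies
\begin{equation}
\braket{N_+}_{\rm out}\ge\braket{N_+^2}_{\rm inside}/N-\tfrac12
\label{dark}
\end{equation}
for any duration of the second period. The dark fringe at this phase is therefore lost already for $n\gg\sqrt N$. This and all following statements are proved in the Supplementary Material.

The key to a complete reversal is to use pulses that also mix the modes. By a pulse we mean an instantaneous unitary $R\in{\rm SU}(d)$ applied to every atom, where $d$ is the number of modes. For spin 1, radio-frequency rotations and pump phase imprints generate all such pulses. Our construction applies to any bosonic Hamiltonian
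\begin{equation}
\HH=\sum_{i<j}v_{ij}+\sum_ih_i,\qquad J=N\|v\|+\|h\|,
\label{gen}
\end{equation}
where $v$ acts on the symmetric states of a pair and is not a multiple of the identity. Average Hamiltonian theory assigns to it the time overhead
\begin{equation}
\lambda=\min\Big\{\sum_jc_j:\ v+\sum_jc_jR_jvR_j^\dagger\propto1\Big\},
\label{lambda}
\end{equation}
where $c_j\ge0$ and each $R_j$ acts on both atoms. This number is always finite. It equals $5$ for Eq.~\eqref{H} and $2$ for one-axis twisting.

Our main result is the following. \emph{For every $N$, $t>0$ and $0<\epsilon,\eta\le1$ there is a sequence of pulses and free evolutions whose propagator equals $\ee^{+\ii\HH t}$, up to a phase and an operator-norm error $\epsilon$, for each atom number $N'\le N$. Its duration $T$ and number of pulses $M$ obey}
\begin{equation}
T\le(\lambda+\eta)\,t,\qquad M\le(1+Jt)\,\ee^{C\ln\ell\,\ln(\ell/\eta)},
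\label{main}
\end{equation}
\emph{where $\ell=3+\ln[N(1+Jt)/\epsilon]$ and $C$ depends only on $d$ and $\lambda$.} For $Jt=O(\ln N)$, $\eta=1/\ln N$ and $\epsilon$ any fixed power of $1/N$, this gives $M=\exp[O((\ln\ln N)^2)]$. The reversal needs no postselection on atom number and no assumption on the state.

The sequence has three building blocks. First, an imperfect echo leaves an error that involves only a few atoms at each order in time. Rotated copies of the same echo therefore add up to the negative of this error. Second, echoes of suitably chosen lengths magnify that negative error, so that a short correction compensates many steps. Third, a few such corrections are spread over the reversal. Together these operations double the order of accuracy while adding almost no time.

The duration in Eq.~\eqref{main} cannot be improved in general, even by pulses that are slow or irregularly spaced. Let $N\to\infty$ at fixed $Ntv$ and $th$. \emph{If the reversal error tends to zero for all atom numbers in a window $[(1-b)N,N]$, with any fixed $0<b<1$, then $\liminf T/t\ge\lambda$ for $h=0$. For spin mixing at any $q$,}
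\begin{equation}
\liminf T/t\ge2+\sqrt{1+8\sinc^2(qt)},
\label{lower}
\end{equation}
with $\sinc x=\sin x/x$. Thus $5$ is the best factor valid for all $q$, and it is within $5/3$ of the optimum at each $q$. If only pump phase imprints are allowed, no bounded ratio $T/t$ suffices, even at a known atom number.

We now use the reversal for interferometry. The probe is prepared by resonant spin mixing, $U=\ee^{-\ii\HH t}$, and acquires the phase $\varphi$ through $\ee^{-\ii\varphi N_+/2}$. For readout we reverse $U$, imprint a spinor phase $\pi/2$, apply $U$ once more, and record $N_+$. The extra amplification follows the idea of unbalanced readouts \cite{Nolan,Mao}. Here it moves the working point $\varphi=0$ from a dark fringe to a slope. A small reversal error then causes no divergence of the kind seen in Ref.~\cite{Linnemann}.

We quantify the sensitivity by $\var{\varphi}=[\var{N_+}+\sigma^2]/|\partial_\varphi\braket{N_+}|^2$, where $\sigma$ is the additive detection noise. Let $n=2\sinh^2\kappa t$, $V=n(n+2)$ and $\nu=81\,\ee^{2\kappa t}/N$. For exact reversal and $\nu<\frac12$, the full quantum dynamics satisfies
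\begin{equation}
\var{\varphi}\le\frac{1}{V}\,\frac{(1+\nu)^2+\sigma^2/V}{(1-2\nu)^2}.
\label{sens}
\end{equation}
The SU(1,1) sensitivity $1/[n(n+2)]$ is thus attained asymptotically for all $n=o(N)$, provided $\sigma^2\ll V$.

For a macroscopically depleted pump we choose $t=\ln N/(2\kappa)$. As $N\to\infty$, the side modes then hold a fraction $0.254$ of the atoms during interrogation, and
\begin{equation}
\limsup_{N\to\infty}N\Delta\varphi<10
\label{heis}
\end{equation}
whenever $\epsilon\to0$ and $\sigma=o(N)$. For $\sigma=N/10$ the constant is below $12$. In this phase convention the standard quantum limit of all $N$ atoms is $2/\sqrt N$ and their Heisenberg limit is $2/N$. The total interaction time is $[7+o(1)]t$. Heisenberg scaling is known for echoes with a switchable interaction \cite{Davis} and was found numerically for an optical interferometer with a quantized pump \cite{Florez}. Equation~\eqref{heis} establishes it for spin mixing of fixed sign with the collisional shift included.

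These results remove pump depletion as a limit of principle on time reversal. They assume one spatial mode, ideal pulses and no loss. The constant $C$ is large, so for a few hundred atoms the symmetrized five-step cycle given below is the practical choice. It remains open whether a polylogarithmic number of pulses suffices at the optimal duration, and what the exact overhead is for $q\neq0$.

\clearpage
\section{Supplementary Material}

\section{Hamiltonian and elementary cycle}
Up to a function of the atom number, Eq.~\eqref{H} equals $\frac g2\mathbf S^2+qN_+$. It has the form \eqref{gen} with $v=-3g\Pi$, where $\Pi$ projects onto the singlet in the six-dimensional pair space. If $\Pi+\sum_jc_jR_j\Pi R_j^\dagger=c\,1$, positivity requires $c\ge1$, and the trace gives $\sum_jc_j\ge5$. Eigenvalue bounds of this kind are standard for average Hamiltonians \cite{Janzing}.

To attain the bound we use the Cartesian basis. A pulse $R$ maps the singlet to the pair state with coefficient matrix $RR^T/\sqrt3$. Let $\omega=\ee^{2\pi\ii/3}$, $\Omega={\rm diag}(1,\omega,\omega^2)$ and $\gamma=(1+\sqrt5)/2$. Define the rotation $O$ by $2\pi/5$ through
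\begin{align*}
2O&=\begin{pmatrix}1&-\gamma&\gamma^{-1}\\ \gamma&\gamma^{-1}&-1\\ \gamma^{-1}&1&\gamma\end{pmatrix},\\
2O^2&=\begin{pmatrix}-\gamma^{-1}&-1&\gamma\\ 1&-\gamma&-\gamma^{-1}\\ \gamma&\gamma^{-1}&1\end{pmatrix}.
\end{align*}
The pulses $R_j=O^j\Omega^2$, $j=0,\dots,4$, give the states $O^j\Omega O^{-j}/\sqrt3$. These are orthogonal to the singlet because $\tr\Omega=0$. Up to complex conjugation their mutual overlaps are $\frac13\sum_{ab}\omega^{b-a}[(O^k)_{ab}]^2$ with $k=1,2$. These sums vanish because the squared entries depend only on $a+b$ modulo $3$. The six states form an orthonormal basis, so $c_j=1$ solves Eq.~\eqref{lambda} and $\lambda=5$.

For one-axis twisting, $v$ is a multiple of a rank-one projector on the triplet space, up to a constant. Twists about $x,y,z$ give an orthonormal basis, and the same argument yields $\lambda=2$.

\section{Averaging few-body operators}
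We use Kane's theorem on designs in path-connected homogeneous spaces \cite{Kane}, in the following form. For a translation-invariant space of continuous functions on ${\rm SU}(d)$ of finite dimension $\mathcal M$, there are $O(\mathcal M^2)$ points, repetitions allowed, whose unweighted mean equals the Haar integral on that space.

Apply it to the polynomials of degree at most $2K+1$ in the entries of $R$ and at most $2K+1$ in their conjugates. We obtain pulses $G_1,\dots,G_D$ with $D\le(2K)^{O(d^2)}$. By translation we may take $G_1=1$.

Let $E$ be a permutation-symmetric sum of operators that each act on at most $2K+1$ atoms. Its mean over the $G_i$ is its Haar average. On the symmetric $N'$-atom space this average is a scalar, by Schur's lemma. If $E$ is traceless on that space, then
\begin{equation}
\sum_{i=2}^DG_iEG_i^\dagger=-E .
\label{design}
\end{equation}
The pulses do not depend on $N'$.

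Taking for $E$ the traceless part of $v$ shows that $\lambda<\infty$, and comparing norms shows that $\lambda\ge1$. By compactness and Carath\'eodory's theorem, the minimum in Eq.~\eqref{lambda} is attained with a number of terms bounded in terms of $d$.

\section{Doubling the order}
A \emph{sequence} $W(s)$ is a product of factors $\exp(-\ii sa_j\HH_j)$ with $a_j\ge0$. Each $\HH_j$ is either some $R\HH R^\dagger$ or a one-body operator. The first kind is a free evolution between two pulses. The second kind is a pulse and takes no time. We write $\theta s$ for the total duration. We subtract the normalized trace from every generator, which changes only overall phases. The sequence has \emph{order} $K$ if
\[
L(s)\equiv\ee^{-\ii s\HH}W(s)=1+O(s^{K+1})
\]
for every $N'$. The echo $L$ is itself a sequence, of duration $(\theta+1)s$.

We start from a minimizer of Eq.~\eqref{lambda}. With $\bar h=-(h+\sum_jc_jR_jhR_j^\dagger)/(1+\lambda)$, the sequence
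\begin{equation}
W_1(s)=\ee^{-\ii s(1+\lambda)\sum_i\bar h_i}\prod_j\ee^{-\ii sc_jR_j\HH R_j^\dagger}
\label{base}
\end{equation}
has order $1$ and $\theta=\lambda$. We now turn any sequence $W$ of order $K$ into one of order $2K$. In this section $\simeq$ means equality through order $s^{2K}$.

By the Baker-Campbell-Hausdorff formula,
\[
L(s)\simeq1+E(s),\qquad E(s)=\sum_{k=K+1}^{2K}s^kE_k ,
\]
where $E_k$ is a combination of nested commutators of $k$ generators. It is traceless and its terms act on at most $k+1$ atoms. Products of two errors have order at least $2K+2$. Equation~\eqref{design} therefore gives the first building block,
\[
\bar L(s)\equiv\prod_{i=2}^DG_iL(s)G_i^\dagger\simeq1-E(s).
\]
Cancelling an error with its own conjugates is also the principle of the refocusing and inverse-free compiling schemes of Refs.~\cite{Sardharwalla,Bouland}. Those use a finite group acting irreducibly on the whole state space. Here the few-body structure allows a set of pulses whose size is independent of $N$.

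For the second building block, fix an integer $m\ge1$ and a real $w\in[0,m]$. We claim that there are $\alpha_l,\beta_l\in[0,64\sqrt m]$, $l=1,\dots,2K$, with
\begin{equation}
\sum_l(\alpha_l^k-\beta_l^k)=w\qquad(K<k\le2K).
\label{power}
\end{equation}
Set $\rho=16\sqrt m$. Let $\tilde\beta_l\in(0,4)$ be the roots of the monic Chebyshev polynomial $p_0(x)=2T_{2K}(x/2-1)$. Let $Q(z)$ be the truncation to degree $2K$ of
\[
\prod_l(1-\tilde\beta_lz)\Big[1-w\sum_{k=K+1}^{2K}\frac{(z/\rho)^k}{k}\Big],
\]
and put $p_1(x)=x^{2K}Q(1/x)$. Summing the absolute values of the coefficients gives, on $[0,4]$,
\[
|p_1-p_0|\le8^{2K}m\sum_{k>K}(64\sqrt m)^{-k}\le\tfrac1{32}.
\]
Since $p_0$ alternates between $\pm2$ at $2K+1$ points of $[0,4]$, the monic polynomial $p_1$ has $2K$ roots $\tilde\alpha_l$ in that interval. Hence $Q(z)=\prod_l(1-\tilde\alpha_lz)$. Comparing logarithms through order $z^{2K}$ proves Eq.~\eqref{power} with $\alpha_l=\rho\tilde\alpha_l$ and $\beta_l=\rho\tilde\beta_l$. It follows that
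\[
C_w(s)\equiv\prod_{l=1}^{2K}\bar L(\alpha_ls)L(\beta_ls)\simeq1-wE(s).
\]
For $w=0$ we take the empty sequence. This correction cancels up to $m$ errors in a time proportional to $\sqrt m$.

For the third building block, choose $w_0,\dots,w_{m-1}\ge0$ with
\begin{equation}
\sum_{j=0}^{m-1}(1-w_j)j^r=0\qquad(0\le r<K).
\label{quad}
\end{equation}
The choice $w_j=1$ is a solution. Carath\'eodory's theorem for cones in $\mathbb R^K$ then gives a solution with at most $K$ nonzero weights, and the equation with $r=0$ ensures $w_j\le m$. With $\delta=s/m$ and $j$ counted from the right, define
\begin{align*}
W'(s)&=\prod_{j=0}^{m-1}W(\delta)C_{w_j}(\delta)\\
&\simeq\ee^{\ii s\HH}\Big[1+\sum_j(1-w_j)\,\ee^{-\ii j\delta\HH}E(\delta)\,\ee^{\ii j\delta\HH}\Big].
\end{align*}
Through order $2K$ the conjugated error is a polynomial in $j$ of degree less than $K$. The sum vanishes by Eq.~\eqref{quad}, so $W'$ has order $2K$. All its waiting times are nonnegative and independent of $N'$.

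The corrections contain at most $2K^2D$ echoes, each lasting at most $64\sqrt m(\theta+1)\delta$. The duration and the number of factors therefore satisfy
\begin{align*}
\theta'+1&\le(\theta+1)\big(1+128K^2D/\sqrt m\big),\\
M_{2K}&\le mM_K+2K^2D(M_K+1).
\end{align*}
Choose $m=\lceil(128K^3D/\eta')^2\rceil$ with $\eta'=\eta/[4(\lambda+1)]$. Then $\theta+1$ grows by a factor of at most $1+\eta'/K$. Iterating over $K=1,2,4,\dots$ gives
\begin{equation}
\begin{gathered}
\theta\le(\lambda+1)\ee^{2\eta'}-1\le\lambda+\eta,\\
\ln M_K=O[\ln(2K)\ln(2K/\eta)].
\end{gathered}
\label{count}
\end{equation}

\section{Reversal error}
The remaining error is controlled by the total duration, through a commutator estimate of the type used in Ref.~\cite{Childs}. Let $a$ be the sum of all coefficients $a_j$ in $L$. One-body factors occur only inside rotated and rescaled copies of Eq.~\eqref{base}, where their coefficient is at most twice that of the free evolutions. Thus $a\le3(\lambda+2)$.

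In every generator the terms acting on a given atom have total norm at most $J$. A nested commutator of $k$ generators consists of terms on at most $k+1$ atoms, so one more commutator multiplies the sum of their norms by at most $2J(k+1)$. By induction this sum is at most $NJ(2J)^{k-1}k!$.

Write $L(s)$ as the ordered exponential of $-\ii s\HH(u)$ over $0\le u\le a$, with partial products $L_u$. Then
\[
\ii L^\dagger\partial_sL=\int_0^aL_u^\dagger\HH(u)L_u\,du .
\]
In the Dyson expansion, the coefficient of $s^{k-1}$ is an integral of nested commutators of $k$ generators over a simplex of volume $a^k/k!$. It vanishes for $k\le K$ because $W$ has order $K$. For $k>K$ its norm is at most $\frac N2(2Ja)^k$. Integration gives
\begin{equation}
\|L(s)-1\|\le N(2Jas)^{K+1}\qquad(2Jas\le\tfrac12).
\label{error}
\end{equation}

Now repeat $W(t/r)$ a number $r=\lceil12(\lambda+2)Jt\rceil$ of times. The total error is at most $rN2^{-K-1}$, which is below $\epsilon$ for a power of two $K=O(\ell)$. Adjacent pulses merge, so $M\le rM_K+1$. Together with Eq.~\eqref{count} this proves Eq.~\eqref{main}.

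For comparison, $W_1(s/2)$ followed by its mirror image has order $2$. Equation~\eqref{error} then leads to $O[1+Jt+\sqrt{N(Jt)^3/\epsilon}]$ pulses, which is the conventional count quoted in the main text.

\section{Minimal duration}
We may pass to a subsequence along which $T/t$ has a finite limit, since otherwise there is nothing to prove. Go to the frame that follows all pulses and the one-body term. The forward period and the reversal are then described by a rotated interaction $v(t')$, $0\le t'\le t+T$, and one final pulse $R$. Neither depends on the atom number $N'=uN$.

We first recall the mean-field limit \cite{Hepp}. For a product state with pure one-atom density matrix $\varrho_0$, the Hartree equation reads
\begin{equation}
\partial_\tau\varrho=-\ii u\big[\tr_2\{v(t')(1\otimes\varrho)\},\varrho\big],\qquad\tau=Nt'.
\label{hartree}
\end{equation}
Let $X_a$ be the averages over all atoms of a Hermitian basis of one-atom operators, and let $x_a$ be their Hartree values. The $X_a$ are bounded and have commutators $O(1/N)$. They obey the same quadratic equations as the $x_a$, up to $O(1/N)$ in norm. Hence $\mathcal V=\sum_a\braket{(X_a-x_a)^2}$ satisfies $\partial_\tau\mathcal V\le{\rm const}\,(\mathcal V+1/N)$. Since $\mathcal V=O(1/N)$ initially, it remains so for bounded $\tau$, uniformly in the pulses.

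Let $\varrho_N(u)$ be the final value of Eq.~\eqref{hartree}. Successful reversal implies $\varrho_N(u)-R^\dagger\varrho_0R\to0$ at the points $u=N'/N$ of the window. By uniform Lipschitz continuity in $u$, this holds on all of $[1-b,1]$.

For $u\in[0,1]$ the solutions are density matrices and hence bounded. The vector field is polynomial with bounded coefficients. By Gr\"onwall's inequality, $\varrho_N$ is therefore holomorphic and uniformly bounded in a fixed complex neighborhood of $[0,1]$. Vitali's theorem extends the convergence to this neighborhood. In particular the derivative at $u=0$ tends to zero:
\[
\big[\tr_2\{\bar v(1\otimes\varrho_0)\},\varrho_0\big]\to0,\qquad\bar v=\frac1t\int_0^{t+T}v(t')\,dt'.
\]
For any limit point of $\bar v$, the function $\braket{\psi\psi|\bar v|\psi\psi}$ thus has zero gradient on the unit sphere and is constant. By polarization, this limit of $\bar v$ is a multiple of the identity on the pair space.

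For $h=0$, $\bar v$ is $v$ plus $T/t$ times a convex combination of rotated copies of $v$. Equation~\eqref{lambda} gives $\lim T/t\ge\lambda$.

For spin mixing, the trace fixes the limit of $-\bar v/(3g)$ to be $(1+T/t)/6$ times the identity. By positivity this number is at least the largest eigenvalue of the mean of $\Pi(t')$ over the forward period. In the basis formed by $\ket{00}$ and the symmetrized $\ket{\uparrow\downarrow}$, this mean has diagonal entries $\frac13,\frac23$ and off-diagonal modulus $\frac{\sqrt2}3|\sinc qt|$. Its largest eigenvalue is $\frac12+\frac16\sqrt{1+8\sinc^2qt}$, which proves Eq.~\eqref{lower}.

The same bounds hold, up to $o(1)$, for longer times with $\|v\|t\to0$, if the sequence works for all $N'\le N$ with $\epsilon=o(\|v\|t)$. The case $N'=1$ shows that $R$ is within $\epsilon$ of a phase. The Dyson series for $N'=2$ then shows that $\bar v$ is scalar up to $O[\epsilon/t+\|v\|^2(t+T)^2/t]$. This covers the time scale of the interferometer.

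\section{Phase imprinting}
For $N_-=0$, let $\ket k$ denote the state with $k$ pairs, so that $\ket0$ is now the initial condensate. We have $B^\dagger\ket k=b_k\ket{k+1}$ with
\[
b_k=(k+1)\sqrt{(N-2k)(N-2k-1)}\le N(k+1).
\]
Every state of this sector obeys $|\braket{B+B^\dagger}|\le N(\braket{N_+}+1)$ and $\braket{N_+^2}\le N\braket{N_+}$. At resonance, therefore, $|\braket{\HH}|\le\kappa(2\braket{N_+}+1)$. The probe has zero mean energy. After the imprint $B\to-B$ its energy is $-2g\braket{N_+^2}_{\rm inside}$, and this value is conserved. Equation~\eqref{dark} follows.

Next consider arbitrary sequences of imprints, with $\kappa t$ and $qt$ fixed and $T/t$ bounded. The Hartree flow preserves the family of spinors $(z/\sqrt2,\sqrt{1-|z|^2},z/\sqrt2)$. On it, $z$ is a canonical coordinate and the energy per atom is
\[
2\kappa(1-|z|^2)({\rm Re}\,z)^2+q|z|^2 .
\]
Let $A_{t'}$ be the linearized flow at $z=0$, including the imprints. Through third order the full map is $z\mapsto A_{t+T}[z+X(z)]$, where $X$ is the Hamiltonian vector field of
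\[
\mathcal Q(z)=-2\kappa\int_0^{t+T}|A_{t'}z|^2({\rm Re}\,A_{t'}z)^2\,dt' .
\]
If all states were reversed with vanishing error, these maps would converge to the identity. Their derivatives of each order are uniformly bounded near $z=0$, so $X$ and $\mathcal Q$ would tend to zero. But the integrand is nonnegative, and the forward period alone gives a fixed positive contribution at $z=1$. Such a reversal is therefore impossible.

\section{Phase sensitivity}
For exact reversal the output state is
\[
U\,\ee^{-\ii\pi N_+/4}\,U^\dagger\,\ee^{-\ii\varphi N_+/2}\,U\ket0 .
\]
Write $U^\dagger N_+U\ket0=\sum_k\chi_k\ket k$. At $\varphi=0$, direct evaluation gives
\begin{equation}
\begin{gathered}
\var{N_+}=\sum_{k\ge1}|\chi_k|^2,\\
\partial_\varphi\braket{N_+}=-\sum_{k\ge1}|\chi_k|^2\sin\frac{k\pi}2 .
\end{gathered}
\label{signal}
\end{equation}
A reversal error $\epsilon$ changes both quantities by $O(\epsilon N^2)$, because $\|N_+\|\le N$.

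Set $y=2\kappa t$, $Z=N_++1$ and $Y=\ii(B-B^\dagger)/N$. The exact Heisenberg equations are $Z'=Y$ and $Y'=Z+\mathcal R$, with
\[
\mathcal R=\frac{[B,B^\dagger]}{N^2}-Z-\frac{\ii}{2N}[N_+^2,Y].
\]
Write $b_k^2=N^2(k+1)^2u_k$. The diagonal entry of $\mathcal R$ is $-(2k+1)(1-u_k)-k^2(u_{k-1}-u_k)$. Since $0\le1-u_k\le(4k+1)/N$, and $0\le u_{k-1}-u_k\le4/N$ for $k\ge1$, its modulus is at most $3(2k+1)^2/N$. The entry between $k$ and $k+1$ has modulus at most $2(2k+1)(k+1)/N$. The diagonal, raising and lowering parts thus give
\[
\|\mathcal R\psi\|\le(3+2+1)\|Z^2\psi\|/N .
\]

To bound the right side, let $f$ be diagonal with entries $f_k=(k+1)(k+2)(k+3)(k+4)$. Since $(k+1)(f_{k+1}-f_k)=4f_k$,
\[
\partial_y\braket f\le4\sum_kf_k|\psi_k||\psi_{k+1}|\le4\braket f .
\]
Together with $Z^4\le16f$ this yields
\begin{equation}
\|Z^2\psi(y)\|\le4\,\ee^{2y}\sqrt{\braket f_{y=0}},
\label{moment}
\end{equation}
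which is below $20\,\ee^{2y}$ for the initial state $\ket0$.

The Heisenberg equations integrate to
\begin{multline}
Z(y)=Z\cosh y+Y\sinh y\\
+\int_0^y\sinh(y-y')\,\mathcal R(y')\,dy' .
\label{duhamel}
\end{multline}
We use $\int_0^y\sinh(y-y')\ee^{2y'}dy'\le\frac23\ee^y\sinh y$ and $Y\ket0=-\ii\sqrt{1-1/N}\ket1$. With $\sinh y=\sqrt V$ we obtain
\[
\big\|\chi-n\ket0+\ii\sqrt V\ket1\big\|\le\nu\sqrt V .
\]
By Eq.~\eqref{signal}, the variance is at most $V(1+\nu)^2$ and the slope has modulus at least $V[(1-\nu)^2-\nu^2]$. This proves Eq.~\eqref{sens}.

\section{Depleted probe state}
We now determine $\chi/N$ at $y_1=\ln N$. We use the familiar picture of linear amplification followed by classical motion along the separatrix, and control the error of joining the two stages. Define
\[
x=N_+/N,\qquad p=Y/N,\qquad\mathcal E=\HH/(gN^2).
\]
Split the evolution at $y_0=\ln(\zeta N)$ with $0<\zeta<1$. We let first $N\to\infty$ and then $\zeta\to0$.

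For the first stage, let $\Lambda$ be the entrywise limit of $Z+Y$. It has diagonal entries $2k+1$ and off-diagonal entries of modulus $k+1$. Up to phases of the basis states, it is multiplication by $\xi$ in the basis of Laguerre polynomials $L_k(\xi)$ with weight $\ee^{-\xi}$. By Carleman's criterion it is essentially self-adjoint on vectors $\psi$ of finite support. For such vectors, Eqs.~\eqref{moment} and \eqref{duhamel} and the derivative of the latter show that both $x(y_0)\psi$ and $p(y_0)\psi$ equal
\begin{equation}
\tfrac12\zeta\Lambda\psi+O(\zeta^2)+o(1).
\label{match}
\end{equation}
Thus $2x(y_0)/\zeta\to\Lambda$ in the strong resolvent sense. For every bounded continuous $F$ it follows that
\begin{equation}
F(2x(y_0)/\zeta)\ket0\to F(\Lambda)\ket0 .
\label{resolvent}
\end{equation}

The second stage has the $N$-independent length $\ln(1/\zeta)$. The operators $x,p,\mathcal E$ are bounded and have commutators $O(1/N)$. The formula for $b_k$ gives, up to $O(1/N)$ in norm,
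\begin{gather*}
x'=p,\qquad p'=x-3x^2-2x\mathcal E,\qquad\mathcal E'=0,\\
p^2+(\mathcal E+x^2)^2=x^2(1-x)^2 .
\end{gather*}
Modulo operator sequences whose norm tends to zero, $x,p,\mathcal E$ at $y_0$ generate a commutative $C^*$-algebra in which these equations hold exactly. Picard iteration stays in this algebra. Hence $x(y_1)$ is represented by the classical solution, viewed as a function of the data at $y_0$.

Along any convergent subsequence, $\ket0$ defines a probability measure $\mu$ on these data. It is supported on $\mathcal E=0$ because $\|\HH\ket0\|\le\kappa$. By Eq.~\eqref{match},
\[
\int x^2d\mu=O(\zeta^2),\qquad\int(p-x)^2d\mu=O(\zeta^4).
\]
The zero-energy curve is $p^2=x^2(1-2x)$. Its outgoing solutions are $x=F(\xi\ee^{y-y_0})$, with
\[
F(\xi)=8\xi/(4+\xi)^2 .
\]

We compare the final classical value with $F(2x/\zeta)$. On the branch $p\ge0$ we have $x=F(\xi)$ with $0\le\xi\le4$, and the final value is $F(\xi/\zeta)$. Since $|\xi F'(\xi)|\le\frac12$ everywhere, the difference is at most $\frac12\ln[\xi/(2x)]=\ln(1+\xi/4)\le2x$. On the branch $p<0$, $x$ decreases and both values lie in $[0,x/\zeta]$, so the difference is at most $|p-x|/\zeta$. The distance in $L^2(\mu)$ is therefore $O(\zeta)$. Combined with Eq.~\eqref{resolvent}, this proves $\chi/N\to F(\Lambda)\ket0$ in norm.

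Up to phases, the limiting components are $F_k=\int_0^\infty FL_k\,\ee^{-\xi}d\xi$. They are expressed by the tabulated exponential integral $I=\int_0^\infty\ee^{-\xi}d\xi/(4+\xi)\approx0.20634565$. Partial fractions and integration by parts give
\begin{align*}
F_0&=40I-8\approx0.25383,\\
F_1&=232I-48\approx-0.12781,\\
F_2&=872I-180\approx-0.06659,\\
\textstyle\sum_kF_k^2&=(304-1472I)/3\approx0.08640 .
\end{align*}
The side mode fraction of the probe is $F_0$. By Eq.~\eqref{signal}, the limiting variance and slope, in units of $N^2$, satisfy
\begin{gather*}
\sum_{k\ge1}F_k^2<0.0220,\\
\Big|\sum_kF_k^2\sin\frac{k\pi}2\Big|\ge F_1^2-\sum_{k\ge3}F_k^2>0.0151 .
\end{gather*}
For $\epsilon\to0$ and large $N$ we conclude that
\[
N\Delta\varphi<\frac{\sqrt{0.0220+\sigma^2/N^2}}{0.0151}.
\]
This proves Eq.~\eqref{heis} and the bound stated for $\sigma=N/10$.

\end{document}
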